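\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcG{\mathcal{G}}
\def\mcN{\mathcal{N}}
\def\mcQ{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\uto{\rightrightarrows}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of strong homogenization]{A short proof of strong homogenization on pre-Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barlow, Hattori, Hattori and Watanabe conjectured that the horizontal and vertical resistances of an anisotropic planar pre-Sierpi\'nski carpet are asymptotically equal. Cao, Chen and Qiu recently proved this, together with a uniqueness theorem for reflection symmetric Dirichlet forms on the carpet and the convergence of the anisotropic diffusions to Brownian motion. We give short variational proofs of all three results. The main point is that the conductance in one coordinate direction already bounds the whole energy from below.
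\end{abstract}

\maketitle

\section{Introduction}

A periodic medium made of an anisotropic material generally stays anisotropic on large scales. A fractal medium has obstacles of every size, and these can restore isotropy. The planar Sierpi\'nski carpet $F$ is the basic infinitely ramified example.

Barlow and Bass \cite{BB} obtained Brownian motion on $F$ from reflected Brownian motions on the pre-carpets $F_n$, and Kusuoka and Zhou \cite{KZ} constructed a self-similar Dirichlet form on $F$. By the uniqueness theorem of Barlow, Bass, Kumagai and Teplyaev \cite{BBKT}, both constructions give the same form $(\mcE_B,\mcF)$ up to a constant. Cao and Chen \cite{CC} showed that the rescaled Dirichlet integrals on $F_n$ converge along the full sequence. Further uniqueness theorems are due to Cao and Qiu \cite{CQ} for unconstrained carpets and to Yang \cite{Yang} for $p$-energies. These works concern energies with all the symmetries of the square.

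Barlow, Hattori, Hattori and Watanabe \cite{BHHW} studied instead the energy
\begin{equation}\label{e:energy}
\mcE^{(r)}_{F_n}(u)=\int_{F_n}\Big((\partial_xu)^2+\frac1r(\partial_yu)^2\Big)\,dxdy,\qquad r>0,
\end{equation}
and the ratio $H_n(r)$ of its vertical and horizontal resistances. They proved that $H_n(r)$ eventually lies between two positive constants independent of $r$, and conjectured that $H_n(r)\to1$. This \emph{strong homogenization conjecture} was proved by Cao, Chen and Qiu \cite{CCQ}.

The proof in \cite{CCQ} rests on a uniqueness theorem that does not assume rotation symmetry. Its hard step is a lower bound for the energy. For this, flows are folded and glued around the corner of a hole, and the resistance of that corner is compared with the resistances between opposite sides. The passage from $F_n$ to $F$ then uses the stability of Harnack inequalities and of heat kernel estimates, and the methods of \cite{CC}.

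The purpose of this paper is to prove the three main theorems of \cite{CCQ} without these tools. There are three simplifications.
\begin{enumerate}
\item We bound the energy from below by the horizontal conductance alone. A telescoping sum along a row of cells shows that a function of small energy is nearly constant in the horizontal direction. On the other hand, a function in $\mcF$ that is constant in the horizontal direction is constant. This argument, in Section \ref{sec:lower}, replaces the flows and the corner resistance.
\item We pass to the limit by $\Gamma$-convergence in the uniform norm. Compactness on $F_n$ is borrowed from $F$ by interpolation, so the conjecture is proved without any estimate on the diffusions.
\item We show that the limit does not depend on the subsequence by averaging interpolations over consecutive levels. This replaces the trace theorems and boundary energy estimates of \cite{CC}. It is not needed for the conjecture itself.
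\end{enumerate}
The only input from analysis on fractals is the canonical form $\mcE_B$, with the standard properties listed in Proposition \ref{prop:known}.

Several ingredients come from earlier work. The plan of identifying subsequential limits through the forms they induce on cells is that of \cite{CCQ}. Our upper bound is a version of \cite[Proposition 4.1(a)]{CCQ}, and the gluing behind it goes back to \cite{BB4}. Deducing uniqueness by subtracting one form from another is the idea of \cite{BBKT}. Lemma \ref{lem:stair} makes the shorting bound of Barlow and Bass \cite[Remark 5.4]{BB3} strict by showing that a glued function is not harmonic, as in Kajino's proof that $d_w>2$ \cite{Ka}. For earlier uses of $\Gamma$-convergence on carpets, see \cite{GY,CQ}.

\medskip

We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $a_\pm:=(\pm a)\vee0$, and $\osc_Af:=\sup_Af-\inf_Af$. For a bilinear form $D$ we put $D(f):=D(f,f)$.

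Section \ref{sec:main} states the results. Section \ref{sec:cells} introduces admissible sequences of forms and an interpolation operator. Section \ref{sec:ratios} contains the main estimate, and Section \ref{sec:unique} deduces uniqueness. In Section \ref{sec:conv} we prove strong homogenization, and then the convergence of the forms and of the diffusions.

\section{Main theorems}\label{sec:main}

Let $F_0=[0,1]^2$, with corners $q_1=(0,0)$, $q_2=(1,0)$, $q_3=(1,1)$, $q_4=(0,1)$. Its bottom, right, top and left sides are $L_1,L_2,L_3,L_4$, and their midpoints are $q_5,\dots,q_8$. Put
\[
\Psi_i(z)=\frac{z+2q_i}{3},\qquad F_n=\bigcup_{i=1}^8\Psi_i(F_{n-1}),\qquad F=F_\infty=\bigcap_{n\ge0}F_n .
\]
The normalized Lebesgue measures $\mu_n$ on $F_n$ converge weakly to the normalized Hausdorff measure $\mu$ on $F$, of dimension $d_f=\log8/\log3$.

\medskip
\noindent(\textbf{Cells}) For $w\in W_n:=\{1,\dots,8\}^n$ let $\Psi_w=\Psi_{w_1}\circ\dots\circ\Psi_{w_n}$. We call $\Psi_w(F)$ an \emph{$n$-cell} and $\Psi_w(F_0)$ an \emph{$n$-square}, and we write
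\[
f^w:=f\circ\Psi_w,\qquad V_0:=\{q_1,q_2,q_3,q_4\},\qquad V_n:=\bigcup_{w\in W_n}\Psi_w(V_0).
\]

\noindent(\textbf{Reflections and folding maps}) Let $\mcG_x(x,y)=(1-x,y)$ and $\mcG_y(x,y)=(x,1-y)$. Let $\varphi(x,y)=(\operatorname{dist}(x,2\mathbb Z),\operatorname{dist}(y,2\mathbb Z))$. The map $\varphi_w:=\Psi_w\circ\varphi\circ\Psi_w^{-1}$ folds $F$ onto $\Psi_w(F)$.

\medskip
We use the following known facts about the canonical form.

\begin{proposition}[\cite{KZ,BBKT,Hino}]\label{prop:known}
There are a strongly local regular Dirichlet form $(\mcE_B,\mcF)$ on $L^2(F;\mu)$, with $1\in\mcF\subset C(F)$ and $\mcE_B(1)=0$, and constants $\rho>1$ and $C_0>0$, such that:
\begin{enumerate}
\item[(B1)] $\mcF$ and $\mcE_B$ are invariant under the isometries of $F_0$.
\item[(B2)] A function $f\in C(F)$ lies in $\mcF$ if and only if $f^w\in\mcF$ for all $w\in W_1$, and then $\mcE_B(f)=\rho\sum_{w\in W_1}\mcE_B(f^w)$.
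\item[(B3)] $(\osc_Ff)^2\le C_0\,\mcE_B(f)$ for all $f\in\mcF$.
\end{enumerate}
\end{proposition}

See \cite[Section 2]{Ka} for (B1) and (B2) in this formulation. The walk dimension $d_w$ is given by $\rho=3^{d_w-d_f}$. The inclusion $\mcF\subset C(F)$ and (B3) are the Sobolev embedding for $d_w>d_f$; see \cite{GHL}. The associated Feller diffusion $(X_t)$ is Brownian motion on $F$. The normalization of $\mcE_B$ does not affect the statements below, and we choose it so that
\begin{equation}\label{e:norm}
\inf\{\mcE_B(f):f\in\mcF,\ f|_{L_4}=0,\ f|_{L_2}=1\}=1 .
\end{equation}

The three theorems that follow are Theorems 2.2, 2.7 and 2.11 of \cite{CCQ}.

\subsection{Strong homogenization}
Let $\mcF_n:=C(F_n)\cap W^{1,2}(F_n)$ and $\mcF_\infty:=\mcF$. For the energy \eqref{e:energy}, define
\begin{gather*}
R^{(r)}_{F_n}(A,B)^{-1}:=\inf\{\mcE^{(r)}_{F_n}(u):u\in\mcF_n,\ u|_A=0,\ u|_B=1\},\\
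H_n(r):=R^{(r)}_{F_n}(L_1,L_3)\big/R^{(r)}_{F_n}(L_2,L_4).
\end{gather*}

\begin{theorem}\label{thm1}
For every $r\in(0,\infty)$, $\lim_{n\to\infty}H_n(r)=1$.
\end{theorem}

\subsection{Uniqueness without rotation symmetry}
Consider the following conditions on a Dirichlet form $\mcE$ on $L^2(F;\mu)$.

\medskip
\noindent($\mathbf{HK}(d_w)$) The form has a heat kernel $p_t(z,z')$ which, for $0<t\le1$, is bounded above and below by expressions
\[
c_1t^{-d_f/d_w}\exp\big(-c_2(|z-z'|^{d_w}/t)^{1/(d_w-1)}\big),
\]
where the positive constants may differ in the two bounds.

\medskip
\noindent(\textbf{Local symmetry}) For $f$ in the domain and $n\ge0$, the functions $f\circ\varphi_w$, $w\in W_n$, are in the domain, and $\mcE(f)=8^{-n}\sum_{w\in W_n}\mcE(f\circ\varphi_w)$.

\medskip
\noindent(\textbf{Reflection symmetry}) The form and its domain are invariant under $\mcG_x$ and $\mcG_y$.

\medskip
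The form $\mcE_B$ satisfies $\mathbf{HK}(d_w)$ \cite{BB2,BBKT}, and no exponent other than $d_w$ can occur in such an estimate on $F$ \cite{GHL}.

\begin{theorem}\label{thm2}
The symmetric strongly local regular Dirichlet forms on $L^2(F;\mu)$ that satisfy these three conditions are exactly the positive multiples of $(\mcE_B,\mcF)$.
\end{theorem}

\subsection{Convergence of the forms and of the diffusions}
Fix $r>0$ and put $\mcE_n:=\rho^n\mcE^{(r)}_{F_n}$, with domain $W^{1,2}(F_n)\subset L^2(F_n;\mu_n)$. Forms take the value $+\infty$ outside their domains.

Let $u_n\in L^2(\mu_n)$ and $f\in L^2(\mu)$. We say that $u_n\to f$ \emph{strongly} if there are $g_m\in C(F_0)$ with $g_m\to f$ in $L^2(\mu)$ and $\lim_m\limsup_n\|u_n-g_m\|_{L^2(\mu_n)}=0$. We say that $u_n\to f$ \emph{weakly} if $\int u_nv_n\,d\mu_n\to\int fg\,d\mu$ whenever $v_n\to g$ strongly. \emph{Mosco convergence} of $\mcE_n$ to $\mcE$ means:
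\begin{enumerate}
\item[(M1)] $\mcE(f)\le\liminf\mcE_n(u_n)$ whenever $u_n\to f$ weakly;
\item[(M2)] each $f\in L^2(\mu)$ is the strong limit of some $u_n$ with $\limsup\mcE_n(u_n)\le\mcE(f)$.
\end{enumerate}

Let $X^{(n)}$ be the diffusion associated with $\mcE_n$. After a linear change of coordinates, it is reflected Brownian motion in a bounded Lipschitz domain, run at constant speed. It can therefore be started at every point of $F_n$, it is conservative, and its resolvent preserves $C(F_n)$ \cite{BH,FT}.

\begin{theorem}\label{thm3}
There is $c=c(r)>0$ such that $\mcE_n$ is Mosco convergent to $c\,\mcE_B$. If $z_n\in F_n$ and $z_n\to z\in F$, then the law of $X^{(n)}$ started at $z_n$ converges weakly to the law of $(X_{ct})_{t\ge0}$ started at $z$, in $C([0,\infty);F_0)$ with the locally uniform topology.
\end{theorem}

\section{Energies and interpolation on cells}\label{sec:cells}

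By a \emph{form on $\mcF$} we mean a non-negative symmetric bilinear form. For a function $a$ defined on $V_n$, put
\[
S_n(a):=\rho^n\sum_{w\in W_n}(\osc_{V_0}a^w)^2 .
\]
By (B2) and (B3),
\begin{equation}\label{e:S}
S_n(f)\le\rho^n\sum_{w\in W_n}(\osc_Ff^w)^2\le C_0\,\mcE_B(f)\qquad\text{for }f\in\mcF.
\end{equation}

\begin{lemma}\label{lem:weak}
Let $f_n\in\mcF$ be uniformly bounded, with $\sup_n\mcE_B(f_n)<\infty$. Then a subsequence converges uniformly. If $f_n\to f$ uniformly, then $f\in\mcF$, and every form $D$ on $\mcF$ bounded by a multiple of $\mcE_B$ satisfies
\[
D(f)\le\liminf_nD(f_n),\qquad D(f_n,g)\to D(f,g)\quad\text{for }g\in\mcF.
\]
\end{lemma}

\begin{proof}
The sequence is equicontinuous by \eqref{e:S}, since $\rho>1$. It is also bounded in the Hilbert space $\mcF$, so uniform convergence implies weak convergence in $\mcF$.
\end{proof}

\begin{definition}\rm
A sequence $(D_n)_{n\ge0}$ of forms on $\mcF$ is \emph{admissible} if there is $M\geq1$ such that, for all $n\ge 0$,
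\begin{enumerate}
\item[(A1)] $D_n$ is invariant under $\mcG_x$ and $\mcG_y$;
\item[(A2)] $D_n(f)=\rho\sum_{w\in W_1}D_{n+1}(f^w)$ for $f\in\mcF$;
\item[(A3)] $M^{-1}\mcE_B\le D_n\le M\mcE_B$.
\end{enumerate}
\end{definition}

The constant sequence $\mcE_B$ is admissible. Admissibility is preserved by shifting the index and by exchanging the two coordinates.

\begin{lemma}\label{lem:markov}
If $(D_n)$ is admissible, then $D_n(|f|)=D_n(f)$ and $D_n(f_+\wedge1)\le D_n(f)$.
\end{lemma}

\begin{proof}
For $\eps>0$, one of $f_+$ and $(f+\eps)_-$ vanishes on each sufficiently small cell. Iterating (A2) gives $D_n(f_+,(f+\eps)_-)=0$, and Lemma \ref{lem:weak} gives $D_n(f_+,f_-)=0$. Thus $D_n(|f|)=D_n(f)=D_n(f_+)+D_n(f_-)$. Since $D_n(1)=0$, the second claim follows too.
\end{proof}

\noindent(\textbf{Coordinate pairs}) Let $0\le m\le\infty$. A \emph{coordinate pair} on $F_m$ is a pair $P=(\xi,\eta)$ of $[0,1]$-valued functions in $\mcF_m$ with
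\[
\xi|_{L_4}=0,\quad\xi|_{L_2}=1,\quad\xi\circ\mcG_y=\xi,\qquad
\eta|_{L_1}=0,\quad\eta|_{L_3}=1,\quad\eta\circ\mcG_x=\eta .
\]
On $F_0$ we have the Euclidean pair $P_E=(x,y)$. On $F$ we have the harmonic pair $P_B=(\xi_B,\eta_B)$, where $\xi_B$ is the minimizer in \eqref{e:norm} and $\eta_B(x,y)=\xi_B(y,x)$. The minimizer exists by Lemma \ref{lem:weak} and is unique by strict convexity. Uniqueness shows that $P_B$ is a coordinate pair and that $\eta_B\circ\mcG_y=1-\eta_B$. Minimality gives
\begin{equation}\label{e:harm}
\mcE_B(\xi_B,g)=t-s\qquad\text{if $g\in\mcF$ is equal to constants $s$ on $L_4$ and $t$ on $L_2$.}
\end{equation}

\noindent(\textbf{Interpolation}) Given a coordinate pair $P$ on $F_m$ and a function $a$ defined on $V_k$, we define $I_k^Pa$ on $F_{m+k}$ cell by cell. For $w\in W_k$ and $a_i:=a(\Psi_wq_i)$, set
\begin{equation}\label{e:I}
(I^P_ka)^w:=a_1+(a_2-a_1)\xi+(a_4-a_1)\eta+(a_1-a_2+a_3-a_4)(\xi\wedge\eta).
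\end{equation}
On $L_1$ this is $a_1+(a_2-a_1)\xi$, on $L_3$ it is $a_4+(a_3-a_4)\xi$, and $\xi(t,0)=\xi(t,1)$. The vertical sides behave in the same way. So the pieces match, $I^P_ka\in\mcF_{m+k}$, and $I_k^Pa=a$ on $V_k$. We abbreviate $I_k:=I_k^{P_B}$.

The right side of \eqref{e:I} is a convex combination of $a_1,\dots,a_4$, with weights $1-\xi\vee\eta$, $(\xi-\eta)_+$, $\xi\wedge\eta$ and $(\eta-\xi)_+$. Hence, for any pair $P$ on $F$ and $f\in\mcF$,
\begin{equation}\label{e:Iunif}
\|I_k^Pf-f\|_\infty^2\le C_0\rho^{-k}\mcE_B(f).
\end{equation}
Let $(D_n)$ be admissible. Since $2(\xi\wedge\eta)=\xi+\eta-|\xi-\eta|$, Lemma \ref{lem:markov} gives $D_k(\xi\wedge\eta)\le D_k(\xi)+D_k(\eta)$. The triangle inequality in \eqref{e:I} and (A2) then yield
\begin{equation}\label{e:Ienergy}
D_0(I_k^Pa)\le16\big(D_k(\xi)+D_k(\eta)\big)S_k(a).
\end{equation}
In particular, $\mcE_B(I_ka)\le32S_k(a)$.

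\section{Conductances and extreme ratios}\label{sec:ratios}

For an admissible sequence $(D_n)$, define the horizontal conductance
\[
\gamma_n^x:=\inf\{D_n(f):f\in\mcF,\ f|_{L_4}=0,\ f|_{L_2}=1\},
\]
and define $\gamma_n^y$ in the same way with $L_1$ and $L_3$. Put $\gamma_n:=\gamma_n^x\vee\gamma_n^y$ and $\gamma:=\liminf_n\gamma_n$. All these numbers lie in $[M^{-1},M]$. Truncating a function and averaging it with its reflection do not increase $D_n$. So the two infima may be taken over the components of coordinate pairs.

\begin{proposition}\label{prop:key}
There is a constant $K$ such that every admissible sequence satisfies
\[
\text{\rm(a)}\quad D_0\le K\gamma\,\mcE_B,\qquad\qquad\text{\rm(b)}\quad D_0\ge K^{-1}\gamma\,\mcE_B .
\]
\end{proposition}

The point is that $K$ does not depend on the constant $M$ in (A3).

\subsection{The upper bound}

\begin{proof}[Proof of Proposition \ref{prop:key}(a)]
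Choose coordinate pairs $P_n=(\xi_n,\eta_n)$ on $F$ with $D_n(\xi_n)+D_n(\eta_n)\le3\gamma_n$. Let $f\in\mcF$. By \eqref{e:S}, \eqref{e:Iunif}, \eqref{e:Ienergy} and (A3), the functions $I_n^{P_n}f$ converge uniformly to $f$ with bounded energy. Lemma \ref{lem:weak} gives
\[
D_0(f)\le48\liminf_n\gamma_nS_n(f)\le48C_0\gamma\,\mcE_B(f).\qedhere
\]
\end{proof}

For the constant sequence $\mcE_B$, the first of these inequalities reads
\begin{equation}\label{e:Slower}
\mcE_B(f)\le48\liminf_nS_n(f).
\end{equation}

\subsection{The lower bound}\label{sec:lower}
The first two lemmas use the hole of the carpet. The three rows of $1$-cells contain $3$, $2$ and $3$ cells, as do the three columns, and $\frac13+\frac12+\frac13=\frac76$.

\begin{lemma}\label{lem:stair}
Every admissible sequence satisfies $\gamma_n^x\le\frac67\rho\,\gamma^x_{n+1}$. Moreover, $\rho>\frac76$.
\end{lemma}

\begin{proof}
Let $s:V_1\to\R$ take the values $0,\frac27,\frac57,1$ on the lines $x=0,\frac13,\frac23,1$. Let $P=(\xi,\eta)$ be a coordinate pair on $F$. Up to additive constants, $(I_1^Ps)^w$ is $\frac27\xi$ for six words $w\in W_1$ and $\frac37\xi$ for the other two. So
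\[
\gamma_n^x\le D_n(I_1^Ps)=\tfrac67\rho\,D_{n+1}(\xi),
\]
which proves the first claim.

In particular, $\mcE_B(I_1s)=\frac67\rho$. It remains to see that $I_1s$ is not the minimizer in \eqref{e:norm}. Let $g=I_0a$, where $a(q_i)=a_i$. The function $\frac12(g+g\circ\mcG_y)$ equals $\frac12(a_1+a_4)$ on $L_4$ and $\frac12(a_2+a_3)$ on $L_2$. By (B1) and \eqref{e:harm},
\[
\mcE_B(\xi_B,I_0a)=\tfrac12(a_2+a_3-a_1-a_4).
\]
Now let $b:V_1\to\R$ be the indicator of the vertex $(\frac13,\frac13)$. This vertex is a right corner of two cells in the first column, and a left corner of one cell in the middle column. Therefore
\[
\mcE_B(I_1s,I_1b)=\tfrac\rho2\big(\tfrac27+\tfrac27-\tfrac37\big)\neq0 .
\]
Since $I_1b$ vanishes on $L_2\cup L_4$, the function $I_1s$ is not the minimizer, and $\frac67\rho>1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f\in\mcF$ satisfy $f^w(q_1)=f^w(q_2)$ and $f^w(q_4)=f^w(q_3)$ for every word $w$. Then $f$ is constant.
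\end{lemma}

\begin{proof}
Put $\delta(f):=f(q_4)-f(q_1)$. The function $f$ is constant on each of the four horizontal rows of $V_1$. If $t_1,t_2,t_3$ are its increments from row to row, the Cauchy--Schwarz inequality gives
\[
\delta(f)^2=(t_1+t_2+t_3)^2\le\tfrac76(3t_1^2+2t_2^2+3t_3^2)=\tfrac76\sum_{w\in W_1}\delta(f^w)^2 .
\]
Each $f^w$ satisfies the same hypothesis, so by iteration $\delta(f)^2\le(\frac7{6\rho})^nS_n(f)$. This tends to $0$ by \eqref{e:S} and Lemma \ref{lem:stair}. In the same way $\delta(f^w)=0$ for all $w$. Thus $f$ is constant on the corners of each cell, hence on each $V_n$, hence on $F$.
\end{proof}

\begin{lemma}\label{lem:osc}
For each $\eps>0$ there is $K_\eps<\infty$ such that, for every admissible sequence and every $f\in\mcF$,
\[
(\osc_Ff)^2\le\eps\,\mcE_B(f)+K_\eps\frac{D_0(f)}{\gamma_0^x}.
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{e:one}
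\min_{0\le t\le1}|g(1,t)-g(0,t)|^2\le D_n(g)/\gamma_n^x\qquad\text{for }g\in\mcF .
\end{equation}
Suppose that the left side is $m^2$, with $m>0$. By continuity we may assume, after changing the sign of $g$, that $g(1,t)-g(0,t)\ge m$ for all $t$. Then $\frac12+\frac1{2m}(g-g\circ\mcG_x)$ is at least $1$ on $L_2$ and at most $0$ on $L_4$. Its energy is at most $D_n(g)/m^2$ by (A1). Truncating it proves \eqref{e:one}.

Next, fix $v\in W_j$ and $k\ge0$. Let $g:=\sum_wf^{vw}$, where $w$ runs over the $3^k$ words of $W_k$ whose cells meet $L_1$. These cells form a row, so the sum telescopes:
\[
g(1,t)-g(0,t)=f^v(1,3^{-k}t)-f^v(0,3^{-k}t).
\]
By (A2), $D_{j+k}(g)\le3^k\sum_wD_{j+k}(f^{vw})\le3^k\rho^{-j-k}D_0(f)$. By Lemma \ref{lem:stair}, $\gamma^x_{j+k}\ge\rho^{-j-k}\gamma_0^x$. So \eqref{e:one} gives
\begin{equation}\label{e:row}
\min_{0\le t\le3^{-k}}|f^v(1,t)-f^v(0,t)|^2\le3^k\,\frac{D_0(f)}{\gamma_0^x}.
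\end{equation}

Suppose now that the lemma fails for some $\eps$. Then there are $f_l\in\mcF$, each with its own admissible sequence, such that $\min f_l=0$, $\max f_l=1$, $\mcE_B(f_l)\le1/\eps$, and the ratio $D_0(f_l)/\gamma_0^x$ tends to $0$. By Lemma \ref{lem:weak}, a subsequence converges uniformly to a non-constant $f\in\mcF$. For this $f$, the left side of \eqref{e:row} is zero for all $v$ and $k$. Letting $k\to\infty$ gives $f^v(q_1)=f^v(q_2)$. The row along $L_3$ gives $f^v(q_4)=f^v(q_3)$ in the same way. This contradicts Lemma \ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(b)]
By exchanging the coordinates, Lemma \ref{lem:osc} also holds with $\gamma_0^y$, and hence with $\gamma_0$, in place of $\gamma_0^x$. Apply it to the shifted sequence $(D_{n+k})_{k\ge0}$ and to $f^w$, and sum over $w\in W_n$. This gives
\[
S_n(f)\le\eps\,\mcE_B(f)+K_\eps D_0(f)/\gamma_n .
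\]
With $\eps=1/96$, inequality \eqref{e:Slower} yields $\mcE_B(f)\le96K_\eps D_0(f)/\gamma$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We now apply the subtraction argument of \cite{BBKT}.

\begin{proposition}\label{prop:unique}
If $(D_n)$ is admissible, there is $c>0$ such that $D_n=c\,\mcE_B$ for all $n$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $\Lambda$ be the infimum and the supremum of $D_n(f)/\mcE_B(f)$ over all $n$ and all non-constant $f\in\mcF$. All shifts of $(D_n)$ have the same $\gamma$, so Proposition \ref{prop:key} gives $\Lambda\le K^2\lambda$. For $0<t<\lambda$, the sequence $(D_n-t\mcE_B)$ is again admissible. Hence $\Lambda-t\le K^2(\lambda-t)$, and letting $t\uparrow\lambda$ gives $\Lambda=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathbb G$ be the group generated by $\mcG_x$ and $\mcG_y$, and let $\pi_n(z):=\varphi(3^nz)$. Since $3^n$ is odd, $\pi_n$ commutes with $\mathbb G$. For $w\in W_n$, the map $\pi_n\circ\Psi_w$ agrees on $F_0$ with some $G_w\in\mathbb G$, and $\varphi_w=\Psi_w\circ G_w\circ\pi_n$. By (B1) and (B2),
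\begin{equation}\label{e:unfold}
f\circ\pi_n\in\mcF\quad\text{and}\quad\mcE_B(f\circ\pi_n)=(8\rho)^n\mcE_B(f)\qquad\text{for }f\in\mcF.
\end{equation}
So $\mcE_B(f\circ\varphi_w)=(8\rho)^n\mcE_B(f^w)$, and the positive multiples of $\mcE_B$ satisfy the three conditions.

Conversely, let $\mcE$ be as in the theorem. A strongly local regular form on a compact space is conservative, so
\[
\mcE(f)=\lim_{t\downarrow0}\frac1{2t}\iint(f(z)-f(z'))^2p_t(z,z')\,\mu(dz)\mu(dz')\qquad\text{for }f\in L^2(\mu).
\]
The same holds for $\mcE_B$ and its kernel $p^B_t$. By $\mathbf{HK}(d_w)$, there is $C$ with $p_t\le Cp^B_{Ct}$ and $p_t^B\le Cp_{Ct}$ for small $t$. Hence $\mcE$ has domain $\mcF$ and is comparable to $\mcE_B$.

Set $D_n(f):=(8\rho)^{-n}\mcE(f\circ\pi_n)$. Reflection symmetry gives (A1), and \eqref{e:unfold} gives (A3). Local symmetry says that $\mcE(f)=\rho^n\sum_{w\in W_n}D_n(f^w)$. Applying this at level $n+1$ to $f\circ\pi_n$, we get
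\[
(8\rho)^nD_n(f)=\rho^{n+1}\sum_{w\in W_n}\sum_{v\in W_1}D_{n+1}\big((f\circ G_w)^v\big)=8^n\rho^{n+1}\sum_{v\in W_1}D_{n+1}(f^v).
\]
The last step uses (A1) and the fact that $G_w$ permutes the $1$-cells. This is (A2). Proposition \ref{prop:unique} now gives $\mcE=D_0=c\,\mcE_B$.
\end{proof}

\section{Convergence}\label{sec:conv}

In this section, constants $C$ may depend on $r$ but not on $n$. The planar Dirichlet integral is invariant under dilations, so
\begin{equation}\label{e:scale}
\mcE_{n+k}(u)=\rho^k\sum_{w\in W_k}\mcE_n(u^w)\qquad\text{for }u\in\mcF_{n+k}.
\end{equation}
For $u_n\in C(F_n)$ and $f\in C(F)$, write $u_n\uto f$ if $\sup_{F_n}|u_n-\wh f|\to0$, where $\wh f$ is a continuous extension of $f$ to $F_0$. The choice of extension does not matter.

We call $D:C(F)\to[0,\infty]$ the \emph{$\Gamma$-limit} of $\mcE_n$ along an infinite set $\mcN\subset\mathbb N$ if the following hold as $n\to\infty$ in $\mcN$:
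\begin{enumerate}
\item[($\Gamma1$)] $D(f)\le\liminf\mcE_n(u_n)$ whenever $u_n\in\mcF_n$ and $u_n\uto f$;
\item[($\Gamma2$)] if $D(f)<\infty$, there are $u_n\in\mcF_n$ with $u_n\uto f$ and $\mcE_n(u_n)\to D(f)$.
\end{enumerate}
A sequence as in ($\Gamma2$) is said to \emph{recover} $f$. Every sequence of functionals on a separable metric space has a $\Gamma$-convergent subsequence \cite[Proposition 8.1 and Theorem 8.5]{DM}. Apply this to $u\mapsto\mcE_n(u|_{F_n})$ on $C(F_0)$, and note that $u_n-\wh f$ extends from $F_n$ to $F_0$ with the same supremum norm. It follows that every infinite subset of $\mathbb N$ contains one along which the $\Gamma$-limit exists.

\subsection{Strong homogenization}
Functions of bounded energy on $F_n$ need not be equicontinuous, since they may have spikes inside the $n$-squares. The next lemma removes the spikes.

\begin{lemma}\label{lem:compact}
Let $u_n\in\mcF_n$, for $n$ in an infinite set, and suppose that $\mcE_n(u_n)$ and $\int u_n\,d\mu_n$ are bounded. Along a subsequence, there are $f\in\mcF$ and $v_n\in\mcF_n$ such that $\mcE_B(f)\le C\liminf\mcE_n(u_n)$ and
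\[
v_n\uto f,\qquad\|u_n-v_n\|_{L^2(\mu_n)}\to0,\qquad\mcE_n(v_n)\le\mcE_n(u_n)+o(1).
\]
If every $u_n$ equals the same constant $t$ on a side $L_i$, then so does $f$.
\end{lemma}

\begin{proof}
For an $n$-square $Q$, let $m_Q$ be the mean of $u_n$ on $Q$. Let $e_Q$ be the integral of $|\nabla u_n|^2$ over the $n$-squares that meet $Q$. Then
\begin{equation}\label{e:eQ}
\sum_Qe_Q\le C\rho^{-n}\mcE_n(u_n).
\end{equation}
For each $q\in V_n$, let $a_n(q)$ be the mean of $u_n$ on one chosen $n$-square with corner $q$. The holes of $F_n$ have disjoint closures, so two $n$-squares with a common corner either share a side or both share a side with a third. The Poincar\'e inequality on the union of two adjacent squares therefore gives $|a_n(q)-m_Q|^2\le Ce_Q$ at each corner $q$ of $Q$. Consequently $S_n(a_n)\le C\mcE_n(u_n)$, and the piecewise affine function $\ell_n:=I_n^{P_E}a_n\in\mcF_n$ satisfies
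\begin{equation}\label{e:affine}
9^n\int_Q(u_n-\ell_n)^2\,dxdy\le Ce_Q,\qquad|\nabla\ell_n|^2\le C9^ne_Q\quad\text{a.e. on }Q .
\end{equation}

Now interpolate the same values on $F$. By \eqref{e:Ienergy}, $\mcE_B(I_na_n)\le C\mcE_n(u_n)$. The functions $I_na_n$ are uniformly bounded, by (B3) and the bound on $\int u_n\,d\mu_n$. By Lemma \ref{lem:weak}, a subsequence converges uniformly to some $f\in\mcF$ with the stated energy bound. Then $\max_{V_n}|a_n-f|\to0$, so $\ell_n\uto f$. If $u_n=t$ on $L_i$, then $|m_Q-t|^2\le Ce_Q$ for the squares along $L_i$, so $f=t$ on $L_i$.

Finally, let $\eps_n=\rho^{-n/4}$ and $v_n:=(u_n\vee(\ell_n-\eps_n))\wedge(\ell_n+\eps_n)$. Then $v_n\uto f$. Also $|u_n-v_n|\le|u_n-\ell_n|$, which tends to $0$ in $L^2(\mu_n)$. By Chebyshev's inequality, \eqref{e:affine} and \eqref{e:eQ},
\[
\mcE_n(v_n)-\mcE_n(u_n)\le C\rho^n\int_{\{|u_n-\ell_n|>\eps_n\}}|\nabla\ell_n|^2
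\le C\rho^n\eps_n^{-2}\sum_Qe_Q^2=O(\rho^{-n/2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $D$ be the $\Gamma$-limit of $\mcE_n$ along some infinite set.
\begin{enumerate}
\item[(a)] $D$ is finite exactly on $\mcF$, and $C^{-1}\mcE_B\le D\le C\mcE_B$ with $C$ depending only on $r$.
\item[(b)] $D$ is a form on $\mcF$, invariant under $\mcG_x$ and $\mcG_y$. If $u_n$ and $v_n$ recover $f$ and $g$, then $su_n+tv_n$ recovers $sf+tg$, and $u_n\wedge v_n$ recovers $f\wedge g$.
\item[(c)] There are coordinate pairs on $F_n$ whose components recover $\xi_B$ and $\eta_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f\in\mcF$ we have $I_n^{P_E}f\uto f$ and $\mcE_n(I_n^{P_E}f)\le CS_n(f)\le C\mcE_B(f)$. Conversely, if $D(f)<\infty$, apply Lemma \ref{lem:compact} to a sequence that recovers $f$. The limit given by that lemma is $f$, because $\mu_n\to\mu$ weakly.

(b) Homogeneity and reflection invariance are inherited from $\mcE_n$. By ($\Gamma1$),
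\[
D(f+g)+D(f-g)\le\lim\big(\mcE_n(u_n+v_n)+\mcE_n(u_n-v_n)\big)=2D(f)+2D(g).
\]
Replacing $f,g$ by $f+g,f-g$ gives the opposite inequality. So $u_n\pm v_n$ recovers $f\pm g$, and $D(f,g):=\lim\mcE_n(u_n,v_n)$ is a well-defined bilinear form.

For minima, it is now enough to show that $|u_n|$ recovers $|f|$. Since $\mcE_n(|u_n|)=\mcE_n(u_n)$, this amounts to $D(f)\le D(|f|)$. Let $h_n$ recover $|f|$, and choose $\eps_n\to0$ with $\eps_n>\sup_{F_n}\big|h_n-|\wh f|\big|$. Then $(h_n-\eps_n)_+$ vanishes near the zero set of $\wh f$. So $\operatorname{sgn}(\wh f)(h_n-\eps_n)_+$ lies in $\mcF_n$ and has energy at most $\mcE_n(h_n)$. It converges to $f$, and ($\Gamma1$) gives the inequality.

(c) Let $u_n$ recover $\xi_B$, and put $\eps_n=\sup_{F}|u_n-\xi_B|$. Truncate $(u_n-\eps_n)/(1-2\eps_n)$ to $[0,1]$, and average the result with its reflection under $\mcG_y$. The new functions have the required boundary values and symmetry. They converge to $\xi_B$ and have energy at most $(1-2\eps_n)^{-2}\mcE_n(u_n)$, so they recover $\xi_B$. The same works for $\eta_B$.
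\end{proof}

\begin{proposition}\label{prop:sub}
Every infinite subset of $\mathbb N$ contains an infinite set $\mcN$ along which, for some $c>0$, the $\Gamma$-limit of $\mcE_n$ is $c\,\mcE_B$ and
\[
\kappa_n^x:=\frac{\rho^n}{R^{(r)}_{F_n}(L_2,L_4)}\to c,\qquad
\kappa_n^y:=\frac{\rho^n}{R^{(r)}_{F_n}(L_1,L_3)}\to c .
\]
\end{proposition}

\begin{proof}
By a diagonal argument, choose $\mcN$ so that for every $k\ge0$ the forms $\mcE_{n-k}$, $n\in\mcN$, have a $\Gamma$-limit $D_k$. Lemma \ref{lem:gamma} gives (A1) and (A3) for the sequence $(D_k)$. Applying \eqref{e:scale} and ($\Gamma1$) to a recovery sequence gives half of (A2):
\begin{equation}\label{e:super}
\Delta_k(f):=D_k(f)-\rho\sum_{w\in W_1}D_{k+1}(f^w)\ge0\qquad\text{for }f\in\mcF .
\end{equation}

For the other half, let $P_{k,n}$ be the coordinate pairs on $F_{n-k}$ that Lemma \ref{lem:gamma}(c) provides for $D_k$. Fix $f\in\mcF$ and $k\ge1$, and put $g=I_kf$ and $g_n=I_k^{P_{k,n}}f\in\mcF_n$. By \eqref{e:I} and Lemma \ref{lem:gamma}(b), $g_n^w$ recovers $g^w$ with respect to $D_k$, for each $w\in W_k$. In particular $g_n\uto g$. By ($\Gamma1$), \eqref{e:scale} and \eqref{e:super},
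\[
D_0(g)\le\lim\mcE_n(g_n)=\rho^k\sum_{w\in W_k}D_k(g^w)\le\rho\sum_{w\in W_1}D_1(g^w)\le D_0(g).
\]
So equality holds throughout. This means that $\Delta_0(I_kf)=0$ and that
\begin{equation}\label{e:recover}
I_k^{P_{k,n}}f\ \text{ recovers }\ I_kf\ \text{ with respect to }D_0 .
\end{equation}
Now $\Delta_0$ is a form bounded by $C\mcE_B$, and $I_kf\to f$ uniformly with bounded energy. Lemma \ref{lem:weak} gives $\Delta_0(f)=0$. Shifting $\mcN$ shows that every $\Delta_k$ vanishes. Thus $(D_k)$ is admissible, and $D_0=c\,\mcE_B$ by Proposition \ref{prop:unique}.

By Lemma \ref{lem:gamma}(c), $\limsup_{\mcN}\kappa_n^x\le c\,\mcE_B(\xi_B)=c$. Conversely, take $[0,1]$-valued $u_n\in\mcF_n$, equal to $0$ on $L_4$ and to $1$ on $L_2$, with $\mcE_n(u_n)\le\kappa_n^x+1/n$. Apply Lemma \ref{lem:compact} along a subsequence that realizes $\liminf_{\mcN}\kappa^x_n$. The limit $f$ has the same boundary values, so
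\[
c\le c\,\mcE_B(f)\le\liminf\mcE_n(v_n)\le\liminf\nolimits_{\mcN}\kappa_n^x .
\]
By (B1), \eqref{e:norm} also holds for $L_1$ and $L_3$. So the same argument gives $\kappa_n^y\to c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop:sub}, every subsequence of $H_n(r)=\kappa_n^x/\kappa_n^y$ has a further subsequence that tends to $1$.
\end{proof}

\subsection{Mosco convergence}
A single interpolation $I_m\xi_B$ may increase the energy by a constant factor. As in the Banach--Saks theorem, averaging removes this loss. What matters here is that it does so uniformly in $m$.

\begin{lemma}\label{lem:const}
The constant $c$ in Proposition \ref{prop:sub} equals $\limsup_{n\to\infty}\kappa_n^x$, taken over all integers. Consequently, $c\,\mcE_B$ is the $\Gamma$-limit of the full sequence $\mcE_n$.
\end{lemma}

\begin{proof}
For $k\ge0$ let
\[
\delta_k:=\sup\{|\mcE_B(I_0f,I_kf-f)|:f\in\mcF,\ \mcE_B(f)\le1\}<\infty .
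\]
We claim that $\delta_k\to0$. Let $\mcE_B(f_k)\le1$. Then $I_kf_k-f_k\to0$ uniformly with bounded energy, by \eqref{e:Iunif} and \eqref{e:Ienergy}. Up to a constant, $I_0f_k$ is a combination of $\xi_B$, $\eta_B$ and $\xi_B\wedge\eta_B$ with bounded coefficients. The claim follows from Lemma \ref{lem:weak}.

The errors $\zeta_m:=I_m\xi_B-\xi_B$ vanish on $L_2\cup L_4$, so $\mcE_B(\xi_B,\zeta_m)=0$ by \eqref{e:harm}. Since $(I_{m+k}f)^w=I_k(f^w)$ for $w\in W_m$, summing over the $m$-cells gives
\[
|\mcE_B(\zeta_m,\zeta_{m+k})|=|\mcE_B(I_m\xi_B,\zeta_{m+k})|\le\rho^m\sum_{w\in W_m}\delta_k\,\mcE_B(\xi_B^w)=\delta_k .
\]
Given $\eps>0$, we can therefore fix $N$ such that
\begin{equation}\label{e:cesaro}
\mcE_B\Big(\frac1N\sum_{k=1}^NI_{m+k}\xi_B\Big)\le1+\frac2N\sum_{k=0}^{N-1}\delta_k\le1+\eps\qquad\text{for all }m\ge0 .
\end{equation}

With $\mcN$ and $P_{k,n}$ as in the proof of Proposition \ref{prop:sub}, put
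\[
A=\frac1N\sum_{k=1}^NI_k,\qquad A_n=\frac1N\sum_{k=1}^NI_k^{P_{k,n}}.
\]
By \eqref{e:recover} and Lemma \ref{lem:gamma}(b), $\mcE_n(A_nf)\to c\,\mcE_B(Af)$ along $\mcN$. Both sides are quadratic forms in the finitely many values $f|_{V_N}$, modulo constants. By (B3), we can thus fix one $n\in\mcN$ with
\[
\mcE_n(A_nf)\le c\,\mcE_B(Af)+\eps\,\mcE_B(f)\qquad\text{for all }f\in\mcF .
\]
For any $m\geq0$, the function $u=\frac1N\sum_{k=1}^NI_{m+k}^{P_{k,n}}\xi_B\in\mcF_{n+m}$ is $0$ on $L_4$ and $1$ on $L_2$, and $u^w=A_n(\xi_B^w)$ for $w\in W_m$. By \eqref{e:scale}, (B2) and \eqref{e:cesaro},
\[
\kappa^x_{n+m}\le\mcE_{n+m}(u)\le\rho^m\sum_{w\in W_m}\Big(c\,\mcE_B\big(A(\xi_B^w)\big)+\eps\,\mcE_B(\xi_B^w)\Big)\le c(1+\eps)+\eps .
\]
So the upper limit of the full sequence $(\kappa^x_n)$ is at most $c$. Equality holds because $c$ is a subsequential limit. Every subsequence of $\mcE_n$ therefore has a further subsequence with the same $\Gamma$-limit, which implies the last assertion \cite[Proposition 8.3]{DM}.
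\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}: the forms]
For $f\in\mcF$, (M2) follows from ($\Gamma2$). For $f\notin\mcF$, any sequence converging strongly to $f$ will do, and one is obtained from continuous approximations of $f$ by a diagonal argument.

For (M1), let $u_n\to f$ weakly. We may pass to a subsequence along which $\mcE_n(u_n)$ converges to its lower limit, and assume that this is finite. Since $\mcF_n$ is dense in $W^{1,2}(F_n)$, we may also assume $u_n\in\mcF_n$. The means of $u_n$ converge, so Lemma \ref{lem:compact} applies. Testing against functions in $C(F_0)$ shows that the limit in that lemma is $f$. By ($\Gamma1$), $c\,\mcE_B(f)\le\liminf\mcE_n(v_n)\le\lim\mcE_n(u_n)$.
\end{proof}

\subsection{Convergence of the diffusions}
For $\lambda>0$, let $U_\lambda^{(n)}$ and $U_\lambda$ be the resolvents of $X^{(n)}$ and of $(X_{ct})$.

\begin{lemma}\label{lem:res}
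If $g_n\uto g$, then $U_\lambda^{(n)}g_n\uto U_\lambda g$.
\end{lemma}

\begin{proof}
The functions $u_n=U_\lambda^{(n)}g_n\in\mcF_n$ are uniformly bounded and have bounded energy. They minimize $\mcE_n(u)+\int(\lambda u^2-2g_nu)\,d\mu_n$. Apply Lemma \ref{lem:compact} to an arbitrary subsequence. By ($\Gamma1$) and ($\Gamma2$), the limit $f$ minimizes $c\,\mcE_B(f)+\int(\lambda f^2-2gf)\,d\mu$, so $f=U_\lambda g$. In the proof of that lemma we had $\ell_n\uto f$. It therefore suffices to show that $\sup|u_n-\ell_n|\to0$. We use the truncation method of De Giorgi and Stampacchia, with constants that may depend on $\lambda$ and $\sup_n\|g_n\|_\infty$.

Dilate all functions to $\Omega=3^nF_n$, which is a union of unit squares. Let $\mcQ$ be the form \eqref{e:energy} on $\Omega$, and put $\phi=u_n-\ell_n$ and $\beta=\rho^{-n/2}$. The resolvent equation becomes $\mcQ(u_n,\psi)=\int_\Omega b\psi$ for $\psi\in W^{1,2}(\Omega)$, where $b=(8\rho)^{-n}(g_n-\lambda u_n)$. By \eqref{e:eQ} and \eqref{e:affine}, with norms taken on $\Omega$,
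\[
\|\phi\|_2+\|\nabla\ell_n\|_\infty+\|b\|_\infty\le C_1\beta .
\]
Let $m(t)$ be the area of $\{\phi>t\}$, and let $t_0=2C_1\beta$, so that $m(t_0)\le\frac14$. For $t\ge t_0$, the function $\psi=(\phi-t)_+$ vanishes on at least three quarters of each unit square. Summing the fourth powers of the Sobolev--Poincar\'e inequalities on these squares gives $\|\psi\|_4\le C\|\nabla\psi\|_2$. Hence
\[
\mcQ(\psi)=\mcQ(\phi,\psi)=\int_\Omega b\psi-\mcQ(\ell_n,\psi)\le C\beta\,m(t)^{1/2}\|\nabla\psi\|_2 .
\]
It follows that $\|\psi\|_4\le C_2\beta\,m(t)^{1/2}$, and so $m(t+s)\le(C_2\beta/s)^4m(t)^2$ for $s>0$. With $t_{j+1}=t_j+2^{-j/4}C_2\beta$, induction gives $m(t_j)\le2^{-j-2}$. Thus $\phi\le\lim t_j\le C\beta$. The same argument applies to $-\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}: the diffusions]
Consider the compact set
\[
\mathcal X=(F\times\{0\})\cup\bigcup_{n\ge0}(F_n\times\{2^{-n}\})\subset\R^3 .
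\]
Let $Z$ be the process on $\mathcal X$ that moves as $X^{(n)}$ on $F_n\times\{2^{-n}\}$ and as $(X_{ct})$ on $F\times\{0\}$. A continuous function on $\mathcal X$ is the same as a family $g_n\uto g$. So Lemma \ref{lem:res} says that the resolvent $U^Z_\lambda$ of $Z$ preserves $C(\mathcal X)$.

By path continuity, $\lambda U_\lambda^Zh\to h$ boundedly and pointwise as $\lambda\to\infty$, for $h\in C(\mathcal X)$. The common range of the operators $U^Z_\lambda$ is therefore weakly dense, and hence dense, in $C(\mathcal X)$. By the Hille--Yosida theorem and the uniqueness of Laplace transforms, $Z$ is a Feller process.

The law of a Feller process on Skorokhod space depends continuously on its starting point \cite[Chapter 4, Theorem 2.5]{EK}. On continuous paths, the Skorokhod topology is the locally uniform one. Applying this to $(z_n,2^{-n})\to(z,0)$ and projecting to $F_0$ completes the proof.
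\end{proof}

\end{document}
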